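\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\obfu}{\overline{\mathbf{u}}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\omst}{\omega_{\mathrm{st}}}
\newcommand{\lamst}{\lambda_{\mathrm{st}}}

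\begin{document}

\title[Explicit flows with finitely many periodic orbits]{Explicit Reeb
and Hamiltonian flows with finitely many periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of the two theorems of Albers,
Geiges and Zehmisch on flows with finitely many periodic orbits.
Their contact description of magnetic Katok flows is read off from one
quadratic function on the quaternions. Contact manifolds with large
finite numbers of periodic Reeb orbits are obtained from the equation
$z_0^m+z_1^m=z_2z_3$. Hypersurfaces with a prescribed number of closed
characteristics come from a Hamiltonian plug, given by a single formula,
that raises or lowers this number by one. No blow-up, surgery or
previously constructed plug is needed.
\end{abstract}

\maketitle

\section{Introduction}
Katok~\cite{kato73} discovered that combining the round geodesic flow
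on $S^2$ with an irrational rotation yields a Finsler metric with
just two closed geodesics; see also Ziller~\cite{zill82}. Harris and
Paternain~\cite{hapa08} related this example to the Reeb flow on an
ellipsoid, and Benedetti~\cite{bene16} found magnetic analogues.

Albers, Geiges and Zehmisch~\cite{agz18} derived two theorems from this
circle of ideas. The first identifies the magnetic examples with one
another by a quaternionic symmetry. The second says that, from
dimension five on, Reeb flows on closed, connected manifolds can have
arbitrarily large finite numbers of periodic orbits. It also says that
a closed, connected hypersurface in $\R^{2n+2}$ can have any finite number
of closed characteristics (any number $\geq 2$ if $n=1$), a
result originally due to Cieliebak~\cite{ciel97}.

This note reproves both theorems in full. In
Section~\ref{section:quaternionic} we keep the quaternionic idea
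of~\cite{agz18} and only shorten the argument: one Hamiltonian function,
whose flow can be written down, gives all the statements at once.

The main simplification concerns the second theorem, which is the
subject of Section~\ref{section:finite}. In~\cite{agz18}, the Reeb flows
are found by blowing up projective space equivariantly, making the
symplectic class integral, and lifting a circle action to the
Boothby--Wang bundle by a holonomy computation. Here they are induced by
a linear flow on a complex hypersurface, and counting periodic orbits
amounts to factorising $z_0^m+z_1^m$.

The hypersurfaces in~\cite{agz18} are produced by repeated use of
Laudenbach's surgery~\cite{laud97}, followed by the insertion of the
plugs from~\cite{grz16}, which in turn rest on the Reeb trap
from~\cite{grz14}. We replace all three constructions by the zero set of
\[ F(z,p,q)=p-b(z,q)\,g\bigl(p-qL(z)\bigr),\]
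where $b$ is a bump function, $g$ is a cut-off of the identity, and $L$
is a quadratic polynomial. Inserting this plug changes the
number of closed characteristics by $+1$ or $-1$, depending on the
choice of $b$ and~$L$. The only result from symplectic geometry that we quote is
Darboux's theorem. In particular, the argument includes a complete
construction of smooth counterexamples to the Hamiltonian Seifert
conjecture in $\R^{2n+2}$, $n\geq 2$.

Throughout, Hamiltonian vector fields are defined by
$\omega(X_H,\,.\,)=-\rmd H$. We shall recognise a $1$-form $\alpha$ as
a contact form with Reeb vector field $X$ by checking that $X$ spans
$\ker\rmd\alpha$ and that $\alpha(X)=1$.

\section{Magnetic flows on the $2$-sphere as linear flows}
\label{section:quaternionic}
Identify $\R^3$ with the imaginary quaternions, and use the round metric
to write
\[ T^*S^2=\bigl\{(\bfx,\bfp)\in\R^3\times\R^3\co
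|\bfx|=1,\ \langle\bfx,\bfp\rangle=0\bigr\}.\]
Off the zero section, set $\rho=|\bfp|$ and $\bfy=\bfp/\rho$. The
Liouville form and the connection form of the unit cotangent bundle
$ST^*S^2=\{\rho=1\}$, with fibres oriented as in~\cite{agz18}, are
\[ \lambda=\langle\bfp,\rmd\bfx\rangle,\qquad
\alpha=\langle\bfy\times\bfx,\rmd\bfy\rangle.\]
On $T^*S^2\setminus S^2$ we consider the symplectic forms
\[ \omega^{\theta}=\sin\theta\,\rmd\lambda+\cos\theta\,\rmd(\rho\alpha),
\qquad\theta\in\R/2\pi\Z.\]
The Hamiltonian flow of $\omega^{\theta}$ on $ST^*S^2$ means that of the
function $\rho^2/2$. For $\sin\theta\neq0$ this is, up to a
constant change of speed, the motion in a constant magnetic field of
strength $-\cot\theta$.

For an imaginary unit quaternion $\bfc$, define a $1$-form on
$\HH\ni\bfu$ by $\beta_{\bfc}=2\langle\bfc\bfu,\rmd\bfu\rangle$, and let
$\alpha_{\bfc}$ be its restriction to~$S^3$. These are the contact forms
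used in~\cite{agz18}.

\begin{thm}[{\cite[Theorem~2.3]{agz18}}]
\label{thm:quaternionic}
There is an $S^1$-action on $S^3$ that carries $\alpha_{\bfi}$ to
$\alpha^{\theta}=\cos\theta\,\alpha_{\bfi}+\sin\theta\,\alpha_{\bfj}$,
$\theta\in\R/2\pi\Z$. Each Reeb orbit of $\alpha^{\theta}$ has
period~$4\pi$, and the Reeb flow is a double cover of the Hamiltonian flow
of $\omega^{\theta}$ on $ST^*S^2$. Furthermore, $\alpha_{\bfi}$ can be
deformed through contact forms $\alpha_{\bfi,\varepsilon}$,
$\varepsilon\in[0,1)$, whose images $\alpha^{\theta}_{\varepsilon}$
under the action satisfy the following.
\begin{itemize}
\item[(i)] The Reeb flow of $\alpha^{\theta}_{\varepsilon}$ is a double
cover of the Hamiltonian flow, with respect to~$\omega^{\theta}$, on the
level $\{H^{\theta}_{\varepsilon}=1\}$ of a perturbation
$H^{\theta}_{\varepsilon}$ of $H^{\theta}_0=\rho$.
\item[(ii)] If $\varepsilon$ is irrational, the flow on that level has
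exactly two periodic orbits.
\item[(iii)] If $\theta=\pm\pi/2$, it is the geodesic flow of a Finsler
metric on~$S^2$.
\end{itemize}
\end{thm}

In~\cite{agz18}, part (iii) is stated for small $\varepsilon$ only.
The covering map and the use of left multiplication in the proof below
are taken from that paper.

\subsection{The double covering}
The next lemma transfers the problem to~$\HH$. Its proof is a short
computation, given in Appendix~\ref{appendix:pullback}.

\begin{lem}
\label{lem:pullback}
The map
\[ \Phi\co\HH\setminus\{0\}\longrightarrow T^*S^2\setminus S^2,\qquad
\bfu\longmapsto\bigl(\obfu\bfi\bfu/|\bfu|^2,\ \obfu\bfk\bfu\bigr),\]
is a double covering with deck transformation $\bfu\mapsto-\bfu$.
It satisfies $\rho\circ\Phi=|\bfu|^2$, $\Phi^*(\rho\alpha)=\beta_{\bfi}$
and $\Phi^*\lambda=\beta_{\bfj}$.
\end{lem}

From now on let $\bfc=\bfi\cos\theta+\bfj\sin\theta$, so that
$\alpha^{\theta}=\alpha_{\bfc}$ and
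$\Phi^*\omega^{\theta}=\rmd\beta_{\bfc}$.

\subsection{A quadratic Hamiltonian}
For $\varepsilon\in[0,1)$, consider the positive definite quadratic form
\[ K(\bfu)=K^{\theta}_{\varepsilon}(\bfu)=
|\bfu|^2+\varepsilon\langle\bfc\bfu,\bfu\bfi\rangle.\]

\begin{lem}
\label{lem:flow}
The Hamiltonian flow of $K$ on $(\HH,\rmd\beta_{\bfc})$ is
\begin{equation}
\label{eqn:flow}
\bfu\longmapsto\rme^{\bfc t/2}\,\bfu\,\rme^{\bfi\varepsilon t/2}.
\end{equation}
Its restriction to $S^3$ is the Reeb flow of the contact form
$\alpha^{\theta}/K$, and radial projection conjugates this restriction
to the flow on $\{K=1\}$.
\end{lem}

\begin{proof}
The flow \eqref{eqn:flow} is generated by
$X=(\bfc\bfu+\varepsilon\bfu\bfi)/2$. Since
$\rmd\beta_{\bfc}(\bfv,\bfw)=4\langle\bfc\bfv,\bfw\rangle$, we have
\[ \rmd\beta_{\bfc}(X,\bfw)=
-2\langle\bfu-\varepsilon\bfc\bfu\bfi,\bfw\rangle=-\rmd K(\bfw),
\qquad\beta_{\bfc}(X)=K.\]
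Thus $X=X_K$, and $\beta_{\bfc}$ restricts to a contact form on $\{K=1\}$
with Reeb vector field~$X$. The map
$S^3\ni\bfu\mapsto\bfu/\sqrt{K(\bfu)}$ pulls this form back to
$\alpha^{\theta}/K$. It commutes with the flow, because the flow is
linear and preserves both $|\bfu|$ and~$K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quaternionic}}
Let $\R/2\pi\Z$ act on $\HH$ by the isometries
$\psi_{\theta}(\bfu)=\rme^{\bfk\theta/2}\bfu\,\rme^{\bfi\theta/2}$. We have
\[ \psi_{\theta}(\bfi\bfu)=\bfc\,\psi_{\theta}(\bfu),\qquad
\psi_{\theta}(\bfu\bfi)=\psi_{\theta}(\bfu)\,\bfi.\]
So $\psi_{\theta}$ carries $\alpha_{\bfi}$ to $\alpha^{\theta}$, and
$\alpha_{\bfi,\varepsilon}:=\alpha_{\bfi}/K^0_{\varepsilon}$ to
$\alpha^{\theta}_{\varepsilon}:=\alpha^{\theta}/K^{\theta}_{\varepsilon}$.
Being even, $K^{\theta}_{\varepsilon}$ descends under $\Phi$ to a function
$H^{\theta}_{\varepsilon}$, and the two lemmas give~(i). The assertions
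about $\alpha^{\theta}$ are the case $\varepsilon=0$, since the flows
of $\rho$ and $\rho^2/2$ agree on $ST^*S^2$.

For (ii) we may take $\theta=0$. Writing $\bfu=z_0+z_1\bfj$ with
$z_0,z_1\in\C$ turns \eqref{eqn:flow} into
\[ (z_0,z_1)\longmapsto\bigl(\rme^{\bfi(1+\varepsilon)t/2}z_0,\
\rme^{\bfi(1-\varepsilon)t/2}z_1\bigr).\]
For irrational $\varepsilon$ the frequencies have irrational ratio, so
the periodic orbits on $S^3$ are the two coordinate circles. Each is
invariant under $\bfu\mapsto-\bfu$, so the quotient flow has exactly two
periodic orbits as well.

For (iii), let $\theta=\pi/2$, so that $\omega^{\theta}=\rmd\lambda$. From
$\langle\bfj\bfu,\bfu\bfi\rangle=\langle\obfu\bfj\bfu,\bfi\rangle$ and
$\obfu\bfj\bfu=\bfp\times\bfx$ we obtain Katok's Hamiltonian
\[ H^{\pi/2}_{\varepsilon}(\bfx,\bfp)=
|\bfp|+\varepsilon\langle\bfp,\bfx\times\bfi\rangle.\]
This is the support function of the disc of radius $1$ in $T_{\bfx}S^2$
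centred at $\varepsilon\,\bfx\times\bfi$. As $\varepsilon<1$, these discs
contain the origin in their interior. Hence they are the unit discs of a
Finsler metric with dual norm $H^{\pi/2}_{\varepsilon}$. The geodesic flow
is the Hamiltonian flow of $(H^{\pi/2}_{\varepsilon})^2/2$, which agrees
with that of $H^{\pi/2}_{\varepsilon}$ on the unit level. Finally, the
bundle map $\bfp\mapsto-\bfp$ identifies
$(\omega^{-\pi/2},H^{-\pi/2}_{\varepsilon})$ with
$(\omega^{\pi/2},H^{\pi/2}_{\varepsilon})$. \qed

\section{Prescribing the number of periodic orbits}
\label{section:finite}
On $\C^N=\R^{2N}$ we use the forms
$\lamst=\frac12\sum(x_j\,\rmd y_j-y_j\,\rmd x_j)$ and $\omst=\rmd\lamst$.
For real numbers~$h_j$, the function $H=\frac12\sum h_j|z_j|^2$ generates
the flow $z_j\mapsto\rme^{\rmi h_jt}z_j$, and
\begin{equation}
\label{eqn:euler}
\lamst(X_H)=H.
\end{equation}
The \emph{characteristics} of a hypersurface are the unparametrised
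Hamiltonian orbits of any function having it as a regular level. For
example, if the $h_j$ are positive and rationally independent, the
\emph{irrational ellipsoid} $\{H=1\}$ has exactly $N$ closed
characteristics, one on each complex coordinate axis.

\begin{thm}
\label{thm:finite}
(a) For all $n\geq2$ and $m\geq1$ there is a closed, connected manifold
of dimension $2n+1$ with a contact form that has exactly $(m+2)(n-1)$
periodic Reeb orbits. In particular, in dimension five every
number $\geq3$ occurs.

(b) Suppose that $n\geq2$ and $k\geq0$, or that $n=1$ and $k\geq2$. Then
there is a smoothly embedded sphere $S^{2n+1}\subset(\R^{2n+2},\omst)$
with exactly $k$ closed characteristics.
\end{thm}

This contains \cite[Theorem~3.2]{agz18}, where the hypersurfaces in~(b)
are only required to be closed and connected.

\begin{rem}
(1) The manifolds in (a) are joins, in the sense of~\cite{bgo07}, of the
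Brieskorn manifold $\Sigma(m,m,2,2)$ with a sphere, and
Lemma~\ref{lem:contact} is an instance of contact
reduction~\cite{geig97}. Isolating periodic orbits by an irrational
direction in a torus of symmetries is Katok's idea. It was applied to
Brieskorn spheres by Ustilovsky~\cite{usti99}, and it underlies the
examples in~\cite{agz18}; see \cite{gnt12} for the general theory.

(2) Plugs, their mirror symmetry, and the use of an irrational torus flow
as a trap go back to Wilson~\cite{wils66}. The case $k=0$ of~(b) is due to
Ginzburg~\cite{ginz95,ginz97} and, for $n\geq3$, independently to
Herman~\cite{herm99}. The closest relatives of the plug below are those
of Kerman~\cite{kerm02} and of Geiges, R\"ottgen and
Zehmisch~\cite{grz16}, in which one coordinate likewise increases along the
flow away from two invariant tori. Kerman builds an abstract plug and
then embeds it with the help of two neighbourhood theorems;
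the plug in \cite{grz16} is the double of a Reeb trap. Symplectic plugs with
two periodic orbits appear in \cite{gigu15} and, for the
case $n=1$ of~(b), in~\cite{agz18}. Our contribution is the
formula~\eqref{eqn:F}, which gives both kinds of plug, already embedded
and already symmetric.
\end{rem}

\subsection{A family of contact manifolds}
Fix $m\geq1$ and $n\geq2$. The polynomial $f=z_0^m+z_1^m-z_2z_3$ has no
critical points in $\C^4\setminus\{0\}$, so
\[ W=\bigl\{(z,w)\in\C^4\times\C^{n-1}\co f(z)=0,\ z\neq0,\ w\neq0\bigr\}\]
is a complex, and hence symplectic, submanifold of real dimension $2n+4$.
It is connected, because the dense subset $\{z_2\neq0\}$ is a graph over
$\C^2\times\C^*\times(\C^{n-1}\setminus\{0\})$.

Choose $a_1,\ldots,a_{n-1}>0$ with $1,a_1,\ldots,a_{n-1}$ rationally
independent. Set
\[ (\mu_0,\ldots,\mu_3)=(2,2,m,m),\qquad
(c_0,\ldots,c_3)=\bigl(\tfrac32,\tfrac32,1,2\bigr),\]
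and
\[ G=\frac12\Bigl(\sum_i\mu_i|z_i|^2-|w|^2\Bigr),\qquad
H=\frac12\Bigl(\sum_i\mu_ic_i|z_i|^2+\sum_ja_j|w_j|^2\Bigr).\]
The flows of $G$ and $H$ commute. They multiply $f$ by $\rme^{2m\rmi t}$
and $\rme^{3m\rmi t}$, respectively, so they preserve~$W$. The flow of $G$
is a circle action, which is free on $W$ since $w\neq0$. Define
\[ Z=W\cap\{G=0,\ H=1\},\qquad M=Z/S^1.\]

\begin{lem}
\label{lem:contact}
The space $M$ is a closed, connected manifold of dimension $2n+1$. The form
$\lamst$ induces a contact form on $M$ whose Reeb flow is induced by~$X_H$.
\end{lem}

\begin{proof}
The equations $G=0$ and $H=1$ define a compact subset of
$\C^4\times\C^{n-1}$ on which $z\neq0$ and $w\neq0$. So $Z$ is compact.

Given $(z,w)\in W$ and $\tau>0$, replace each $z_i$ by $\tau^{\mu_i}z_i$,
and then multiply $w$ by the positive number that makes $G$ vanish.
Along the resulting curve in~$W$, the function $H$ increases strictly
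from $0$ to $\infty$. Taking the point where $H=1$ defines a retraction
$W\rightarrow Z$, so $Z$ is connected.

The vector fields $X_G$ and $X_H$ are tangent to $W$, so they are also the
Hamiltonian vector fields of $G|_W$ and $H|_W$. They are pointwise
linearly independent there, since they turn the $z_i$ in the same
direction and the $w_j$ in opposite directions. Hence $Z$ is a submanifold
of codimension two in~$W$, and $TZ$ is the symplectic orthogonal of the
span of $X_G$ and~$X_H$. As both fields are tangent to~$Z$, they span
$\ker(\omst|_{TZ})$.

By \eqref{eqn:euler}, we have $\lamst(X_G)=0$ and $\lamst(X_H)=1$ on~$Z$.
The $S^1$-invariant form $\lamst|_{TZ}$ therefore descends to~$M$. The
image of $X_H$ spans the kernel of its differential, and the form takes
the value $1$ on it.
\end{proof}

\subsection{The periodic Reeb orbits}
The set $\{f=0\}$ contains the $z_2$-axis, the $z_3$-axis, and the $m$
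complex lines that make up $\{z_0^m+z_1^m=0,\ z_2=z_3=0\}$. Call these
$m+2$ lines \emph{special}.

\begin{prop}
\label{prop:count}
The periodic Reeb orbits on $M$ correspond bijectively to the pairs
consisting of a special line and a coordinate axis in~$\C^{n-1}$.
\end{prop}

\begin{proof}
The product of such a pair of lines meets $Z$ in a $2$-torus invariant
under both flows. Its image in $M$ is an invariant circle, that is, a
periodic orbit. Different pairs give disjoint circles.

Conversely, suppose that $[z,w]\in M$ has period $t>0$. The monomial
$z_iw_j^{\mu_i}$ is $S^1$-invariant, hence a function on~$M$, and the Reeb
flow rotates its value with angular speed $\mu_i(c_i+a_j)$. Therefore
\[ (c_i+a_j)\,t\in\pi\Q\quad\text{whenever $z_i\neq0$ and $w_j\neq0$}.\]
By the choice of the $a_j$, the ratio $(c_i+a_j)/(c_{i'}+a_{j'})$ is
rational only if $j=j'$ and $c_i=c_{i'}$. So $w$ lies on a coordinate
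axis, and all non-zero coordinates of $z$ have the same~$c_i$. The latter
means that $z$ lies on a special line.
\end{proof}

\subsection{A formula for a plug}
Now let $n\geq1$. We use coordinates $(z,p,q)$ on
$\R^{2n+2}=\C^n\times\R^2$, with area form $\rmd p\wedge\rmd q$ on the last
factor. The flow of a function $F$ then satisfies
$\dot{q}=\partial_pF$, and the characteristics of the hyperplane $\{p=0\}$
are the lines in the $q$-direction.

Choose $d\in\{1,2\}$ with $d\leq n$. Put $r_j=1$ for $j\leq d$ and $r_j=0$
for $j>d$, and define
\[ T=\bigl\{z\in\C^n\co|z_j|=r_j\ \text{for all $j$}\bigr\},\qquad
L(z)=\frac12\sum_{j=1}^d\sqrt{j}\,\bigl(|z_j|^2-1\bigr).\]
Along the $d$-torus $T$ we have $L=0$ and $\rmd L\neq0$, and the flow of $L$
preserves~$T$. For $d=1$, the circle $T$ is a periodic orbit. For $d=2$, the
flow on $T$ is linear of slope $\sqrt2$ and has no periodic orbit.

Let $\chi(s)=\exp\bigl(-s^2/(1-s^2)\bigr)$ for $|s|<1$ and $\chi(s)=0$
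otherwise, and set
\[ g(s)=s\chi(s),\qquad
b(z,q)=\chi\Bigl((q^2-1)^2+\sum_{j=1}^n\bigl(|z_j|^2-r_j^2\bigr)^2\Bigr).\]
Both functions are smooth and compactly supported. The function $g$ is
odd, and $g'=\chi+s\chi'\leq1$ with equality precisely at~$0$. The function
$b$ is even in~$q$, takes values in $[0,1]$, and equals $1$ precisely on
$T\times\{\pm1\}$. Define
\begin{equation}
\label{eqn:F}
F(z,p,q)=p-b(z,q)\,g\bigl(p-qL(z)\bigr).
\end{equation}
The support of $F-p$ is compact, so it lies in the interior of a box
$B=\{|z|,|p|,|q|\leq R\}$. Write $P=F^{-1}(0)$ and
$T_{\pm}=T\times\{(0,\pm1)\}$.

\begin{lem}
\label{lem:plug}
The set $P$ is a smooth hypersurface, obtained from $\{p=0\}$ by an
isotopy supported in the interior of~$B$. The flow of $F$ on $P$ has the
following properties.
\begin{itemize}
\item[(i)] The tori $T_{\pm}\subset P\cap B$ are invariant and carry the flow
of $\pm L$. Everywhere else, $\dot{q}>0$.
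\item[(ii)] For $z\in T$, the orbit through $(z,0,-R)$ never reaches
$\{q=R\}$.
\item[(iii)] If the orbit through a point $(z,0,-R)$ reaches $\{q=R\}$, it
does so at $(z,0,R)$.
\end{itemize}
\end{lem}

\begin{proof}
We have
\[ \partial_pF=1-b\,g'(p-qL)\geq0,\]
with equality if and only if $b=1$ and $p=qL$, that is, on
$T_+\cup T_-$. At those points $p$, $L$ and $g(p-qL)$ vanish, so that
$F=0$ and
\[ \rmd F=\rmd p-(\rmd p-q\,\rmd L)=\pm\rmd L\neq0.\]
Thus $F$ has no critical points, and (i) holds.

For $0\leq s<1$, the function $F_s=(1-s)p+sF$ has no critical points
either, because $\partial_pF_s>0$. The time-dependent vector field
$(p-F)\nabla F_s/|\nabla F_s|^2$, $s\in[0,1]$, generates an isotopy
$\varphi_s$ with $F_s\circ\varphi_s=p$. This is the required isotopy.

Since $F$ is strictly increasing in $p$, and $F(z,0,q)=0$ whenever
$qL(z)=0$, we have
\begin{equation}
\label{eqn:flat}
p=0\quad\text{on}\quad P\cap\{qL=0\}.
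\end{equation}

The function $F$ is invariant under rotation of each~$z_j$, so its flow
preserves each $|z_j|$. An orbit as in (ii) therefore keeps $z\in T$, and
hence $p=0$ by~\eqref{eqn:flat}. It could cross $\{q=-1\}$ only at a point
of $T_-$, which is impossible since $T_-$ is invariant. This proves~(ii).

The symplectic involution $\sigma(z,p,q)=(z,-p,-q)$ satisfies
$F\circ\sigma=-F$, so it reverses the flow. An orbit $\gamma$ as in (iii)
crosses $\{q=0\}$, say at time~$0$. By \eqref{eqn:flat}, the point
$\gamma(0)$ is fixed by~$\sigma$. Hence $\gamma(t)=\sigma(\gamma(-t))$ for
all~$t$, which gives~(iii).
\end{proof}

\subsection{Inserting the plug}
We use Darboux's theorem in the form proved in \cite[\S43]{arno89}: a
function on a symplectic manifold that vanishes at a point, with non-zero
differential, is one of the coordinates of a symplectic chart centred at
that point.

\begin{prop}
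\label{prop:insert}
Let $\Sigma\subset\R^{2n+2}$ be a closed hypersurface with exactly $k$
closed characteristics, $1\leq k<\infty$. Then $\Sigma$ is isotopic to a
hypersurface with exactly $k+1$ closed characteristics and, if $n\geq2$,
also to one with exactly $k-1$.
\end{prop}

\begin{proof}
Around a point of a closed characteristic~$\Gamma$, take a Darboux chart in
which $\Sigma=\{p=0\}$. Shrink the chart so that it misses the other
closed characteristics and meets $\Gamma$ only along the $q$-axis.
Dilations and translations preserve characteristics. After applying them,
we may assume that the chart contains $B$ and that
\[ \Gamma\cap B=\{z_*\}\times\{0\}\times[-R,R]\quad\text{with $z_*\in T$}.\]
Let $\Sigma'$ be the hypersurface, isotopic to $\Sigma$, obtained by
replacing $\Sigma\cap B$ with $P\cap B$. Exactly $k-1$ of its closed
characteristics miss~$B$.

Suppose that a closed characteristic $C$ of $\Sigma'$ meets $B$ but does
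not lie in $T_+\cup T_-$. By Lemma~\ref{lem:plug}(i), $\dot{q}$ has a
positive lower bound on the compact set $C\cap B$. The flow preserves
$|z|$, and $P$ misses the faces $\{p=\pm R\}$. So $C\cap B$ consists of
arcs running from $\{q=-R\}$ to $\{q=R\}$. By~(iii), each arc has the same
endpoints as a characteristic segment of $\Sigma\cap B$. Replacing the
arcs by these segments gives a closed characteristic of $\Sigma$ that
meets~$B$, which must be~$\Gamma$. Thus one of the arcs starts at
$(z_*,0,-R)$, contradicting~(ii).

The remaining closed characteristics of $\Sigma'$ are therefore those in
$T_+\cup T_-$. There are two of them for $d=1$, and none for $d=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
Part (a) follows from Lemma~\ref{lem:contact} and
Proposition~\ref{prop:count}. For part~(b), take an irrational ellipsoid in
$\R^{2n+2}$, which has $n+1$ closed characteristics, and apply
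Proposition~\ref{prop:insert} repeatedly. Going up, we reach every
$k\geq n+1$. For $n\geq2$ we can also go down, as far as $k=0$. \qed

\begin{rem}
For $n=1$ the choice $d=2$ is not available. A smooth $3$-sphere in $\R^4$
without closed characteristics is constructed, by a much more involved
method, in a recent preprint of Gonz\'alez-Prieto, Miranda,
Peralta-Salas and Ramos~\cite{gmpr26}.
\end{rem}

\appendix

\section{The pull-back computation}
\label{appendix:pullback}
We need two standard facts about quaternions. First,
$\bfv\bfw-\bfw\bfv=2\,\bfv\times\bfw$ for $\bfv,\bfw\in\R^3$. Secondly,
sending $\bfu\in S^3$ to the rotation $\bfv\mapsto\obfu\bfv\bfu$ defines a
double covering $S^3\rightarrow\mathrm{SO}(3)$ with fibres $\{\pm\bfu\}$.

\begin{proof}[Proof of Lemma~\ref{lem:pullback}]
Every orthonormal pair $(\bfx,\bfy)$ is the image of $(\bfi,\bfk)$ under a
unique rotation, so $\Phi|_{S^3}$ is a double covering of $ST^*S^2$.
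Multiplying $\bfu$ by $r>0$ fixes $\bfx$ and $\bfy$ and multiplies $\rho$
by~$r^2$. This proves the statements about the covering and about~$\rho$.

The forms $\Phi^*(\rho\alpha)$, $\Phi^*\lambda$, $\beta_{\bfi}$ and
$\beta_{\bfj}$ all vanish in the radial direction and scale by~$r^2$, so it
suffices to compare them on~$S^3$. Write a tangent vector at
$\bfu\in S^3$ as $\dot{\bfu}=\bfw\bfu/2$ with $\bfw\in\R^3$. Then
$\beta_{\bfc}(\dot{\bfu})=\langle\bfc,\bfw\rangle$. For fixed
$\bfv\in\R^3$, the derivative of $\obfu\bfv\bfu$ in the direction
$\dot{\bfu}$ is $\obfu(\bfv\times\bfw)\bfu$. As rotations preserve inner
and cross products, we get
\begin{align*}
\Phi^*\lambda(\dot{\bfu})
 & =\langle\bfk,\bfi\times\bfw\rangle=\langle\bfj,\bfw\rangle,\\
\Phi^*\alpha(\dot{\bfu})
 & =\langle\bfk\times\bfi,\bfk\times\bfw\rangle=\langle\bfi,\bfw\rangle.
\qedhere
\end{align*}
\end{proof}

\end{document}
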